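\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{exm}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathscr E}
\newcommand{\PP}{\mathscr P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\hp}{\mathrm{h_{pol}}}
\newcommand{\hw}{\mathrm{h^*_{pol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\parag}[2]{\medskip\noindent\textbf{#1.} \textit{#2}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}}

\begin{document}

\title[Polynomial entropies of Bott systems]{A direct computation of the polynomial entropies of Bott systems}
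\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Labrousse and Marco that a dynamically coherent Bott system has $\hw\in\{0,1\}$ and $\hp\in\{0,1,2\}$, with $\hp=2$ when there is a hyperbolic orbit. Their conjugacy to a model flow is replaced by the estimate of one vector field. They also assert that $\hp=2$ forces a hyperbolic orbit. We show that this has exactly one kind of exception: a critical torus or Klein bottle filled with closed orbits of varying period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On most of its phase space, an integrable Hamiltonian system with two degrees of freedom is a family of linear flows on tori. Its complexity comes from the variation of the frequencies and from the places where the tori degenerate. On an energy level where the first integral $f$ is nondegenerate in the sense of Bott, the topological entropy is zero, by a theorem of Paternain \cite{P}. Marco \cite{M09,M13} introduced two finer invariants, the polynomial entropies $\hw\le\hp$, and computed them for action-angle systems and for Morse Hamiltonians on surfaces.

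Labrousse and Marco \cite{LM} consider the Bott systems whose critical circles are elliptic or hyperbolic orbits, which they call dynamically coherent. Their main theorem states that $\hp\in\{0,1,2\}$, and that $\hp=2$ if and only if there is a hyperbolic orbit. They also show that $\hw\in\{0,1\}$. Most of their work takes place near a level of $f$ containing a hyperbolic orbit. There they construct an action variable, a section and a conjugacy to a model flow, and then estimate the entropy of the model. We know of no other proof.

We work with the flow itself. The Hamiltonian fields of the two integrals are invariant, so that only displacements across the levels of $f$ can be stretched. Near a singular level $f=0$, we follow a vector field $W$ with $Wf=f$. An orbit on the level $|f|=e^{-\sigma}$ needs a time of order $\sigma$ to pass a hyperbolic orbit, and each passage adds a bounded amount to the length of $W$. Up to time $T$, one can therefore distinguish $O(1+T/\sigma)$ levels per unit of $\sigma$, and $O(\sigma)$ orbits on each level. Only $\sigma=O(T)$ matters, and the total is $O(T^2)$. The argument uses no symplectic normal form, and it allows any number of hyperbolic orbits on a level, with any periods.

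One implication of the original statement needs a correction. Proposition 2.1 of \cite{LM} says that every critical torus lies in an action-angle domain. Example \ref{ex} shows that this can fail, and that one can then have $\hp=2$ without any hyperbolic orbit. We call the critical surfaces responsible for this \emph{sheared}, and we prove that $\hp=2$ if and only if there is a hyperbolic orbit or a sheared surface. A surface in an action-angle domain is never sheared, so the original equivalence is recovered wherever that proposition holds. The other assertions above are proved with no added hypothesis. (We refer throughout to the arXiv version of \cite{LM}, and have not compared it with the journal version.)

Several ideas come from earlier work. The reduction to neighborhoods of the levels of $f$, and the count by thin layers of tori with a cutoff depending on $T$, are already in \cite{M09,LM}. Lemma \ref{twist} is a special case of Marco's computation for action-angle systems. The lower bound by entry and exit times is the one Hauseux and Le Roux give for a linear saddle \cite[\S2.2]{HL}. Return times are used to estimate slow entropies in \cite{BL,K}.

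Section 2 describes the flow near each level and Section 3 recalls the entropies. The weak entropy is computed in Section 4, and the main theorem is proved in Section 5.

\section{Dynamically coherent systems}

\subsection{Definition and description}
All data are $C^\infty$, and $\T=\R/\Z$. Let $H$ be a Hamiltonian on a symplectic $4$-manifold $(M,\omega)$, let $\EE$ be a compact connected component of a regular level of $H$, and let $F$ be a first integral. Put $f=F_{|\EE}$. The Hamiltonian fields of $H$ and $F$ restrict to commuting fields $X$ and $Y$ on $\EE$. They generate an action $\Phi$ of $\R^2$ which preserves $f$. The field $X$ has no zero, and we write $\phi_H=(\phi^t)$ for its flow. The volume form $\Omega$ defined by $\iota_X\Omega=\omega_{|\EE}$ is invariant under $\phi_H$ and, with the convention $\iota_Y\omega=dF$, satisfies
\begin{equation}\label{vol}
\Omega(X,Y,\cdot)=df.
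\end{equation}
In particular, $X$ and $Y$ are independent wherever $df\ne0$.

We assume that $(\EE,\phi_H,f)$ is a \emph{Bott system}: the critical set of $f$ is a union of submanifolds of dimension less than $3$, along which the Hessian is transversally nondegenerate. These submanifolds are finite in number and $\Phi$-invariant. Since $X$ has no zero, they are periodic orbits (\emph{critical circles}), or tori and Klein bottles (\emph{critical surfaces}).

\begin{Def}[{\cite[\S2.1]{LM}}]
The system is \emph{dynamically coherent} if its critical circles of index $0$ or $2$ are elliptic orbits and those of index $1$ are hyperbolic orbits.
\end{Def}

We assume this from now on. Every hyperbolic orbit is a critical circle of index $1$. Indeed, along any other periodic orbit, the linearized return map preserves a nonzero semidefinite quadratic form, namely $df^2$ or the Hessian, and a hyperbolic map preserves no such form.

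A \emph{leaf} is a connected component of a level of $f$. Elliptic circles and critical surfaces are transversally strict extrema of $f$, so they are leaves. Any other leaf is either a \emph{regular torus}, with no critical point, or a \emph{polycycle}, whose critical points form finitely many hyperbolic orbits.

\begin{Def}
A critical surface is \emph{sheared} if the closed orbits it contains have infinitely many different least periods.
\end{Def}

\begin{exm}\label{ex}
Let $g:\T\to\,]0,\infty[$ be smooth and nonconstant. On $\T^2\times\R^2$, take
\[
H(\theta,r)=\frac{r_1^2+r_2^2-1}{2g(\theta_2)},\qquad F=r_1 .
\]
On $\EE=\{H=0\}=\T^2\times S^1$, the equations are $\dot r=0$ and $\dot\theta=r/g(\theta_2)$. The function $f$ is Bott, and its critical set consists of the two tori $r=(\pm1,0)$. There is no critical circle, so the system is dynamically coherent and has no hyperbolic orbit. On each critical torus, the circle $\{\theta_2=\mathrm{const}\}$ is an orbit of period $g(\theta_2)$. These tori are thus sheared, and Theorem \ref{main} below gives $\hp=2$.

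The proof of \cite[Proposition 2.1]{LM} continues a critical torus to nearby energies. This is impossible here: for small $e\ne0$, the critical set of $F$ on $\{H=e\}$ is given by $r_2=g'(\theta_2)=0$.
\end{exm}

\subsection{The dynamics near the leaves}
A \emph{twist flow} is a flow
\[
(\theta,r)\mapsto(\theta+t\nu(r),r)\quad\text{on }\T^2\times I,
\]
where $I$ is a compact interval and $\nu:I\to\R^2$ is smooth. We use two classical facts.

\smallskip\noindent\emph{The Morse--Bott lemma} \cite{N}. Each critical submanifold has a tubular neighborhood in which $f$ is, up to a constant, a nondegenerate quadratic form on the fibers of the normal bundle.

\smallskip\noindent\emph{Liouville's lemma} (see \cite{D}). Let $r$ be a proper submersion with connected fibers from a $3$-manifold to an open interval. Let $X,Y'$ be commuting, everywhere independent fields tangent to the fibers. Then each fiber has a neighborhood with coordinates $(\theta,r)$ in which $X$ generates a twist flow. (Take a transversal $\gamma(r)$ and, by the implicit function theorem, a smooth basis $e_1(r),e_2(r)$ of its stabilizer in $\R^2$. The coordinates are $(\theta,r)\mapsto(\theta_1e_1(r)+\theta_2e_2(r))\cdot\gamma(r)$.)

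\smallskip
In describing a leaf, we always subtract a constant so that $f=0$ on it.

\parag{1}{Regular tori.} Liouville's lemma applies with $r=f$ and $Y'=Y$. The vector $\nu(r)$ is the rotation vector of the torus. We say that the system \emph{has torsion} if $\nu$ is nonconstant on some such family of regular tori.

\parag{2}{Critical circles.} Since $\EE$ is orientable, the Morse--Bott lemma gives coordinates $(\vp,p,q)$ in which $f=\pm\frac12(p^2+q^2)$ or $f=pq$. The point $(\vp+1,p,q)$ is identified with $(\vp,p,q)$ or, in index $1$, possibly with $(\vp,-p,-q)$. This sign affects nothing below. Put $E=(\pa_qf)\pa_p-(\pa_pf)\pa_q$. As $\pa_pf$ and $\pa_qf$ are linear coordinates on the $(p,q)$-plane, the equations $Xf=Yf=0$ give smooth functions $u,v,\tilde u,\tilde v$ with
\begin{equation}\label{frame}
X=u\,\pa_\vp+vE,\qquad Y=\tilde u\,\pa_\vp+\tilde vE,\qquad u\tilde v-\tilde uv\ne0 .
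\end{equation}
The last relation holds on the circle too. Indeed, if $\Omega=m\,d\vp\wedge dp\wedge dq$, then $\Omega(\pa_\vp,E,\cdot)=m\,df$, and \eqref{vol} gives $m(u\tilde v-\tilde uv)=1$.

For an elliptic circle, write $p+iq=re^{2\pi i\vartheta}$, with $r$ of either sign. Then $E$ lifts to a constant multiple of $\pa_\vartheta$. By \eqref{frame}, $X$ and $Y$ lift to commuting fields which are independent even on $\{r=0\}$. By Liouville's lemma, \emph{a neighborhood of the circle is a factor of a twist flow}.

For a hyperbolic circle we have $\dot p=vp$ and $\dot q=-vq$, and the time average of $v$ on the circle is nonzero. Exchanging $p$ and $q$ if necessary, we make it positive. Replacing $(p,q)$ by $(e^{k(\vp)}p,e^{-k(\vp)}q)$ adds $Xk$ to $v$, so we may make $v$ constant on the circle. Hence, on a small \emph{box} $\{|p|,|q|\le\delta\}$ with $\delta<1$,
\begin{equation}\label{box}
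\dot p=vp,\qquad \dot q=-vq,\qquad 0<v_0\le v\le v_1 .
\end{equation}
An orbit with $pq\ne0$ enters the box through $|q|=\delta$ and leaves it through $|p|=\delta$. We call such an orbit segment a \emph{passage}.

\parag{3}{Critical surfaces.} A torus is two-sided in $\EE$. Near a Klein bottle we pass to the double cover which makes it a two-sided torus. In both cases, changing the sign of $F$ if necessary, we work on $\T^2\times\,]-\delta,\delta[$ with $f=x^2/2$. The tori $S_x=\T^2\times\{x\}$ are invariant.

\begin{lem}\label{surf}
For small $\delta$, one of the following holds on $U=\{|x|\le\delta\}$.
\begin{enumerate}
\item[(a)] The flow is a twist flow, and the surface is not sheared.
\item[(b)] The flow has a global section $\Sigma=\T\times[-\delta,\delta]$, whose return map $P$ and return time $\tau$ satisfy, for some smooth function $\chi$,
\begin{equation}\label{cohom}
P(\theta,x)=(\theta+\alpha(x),x),\qquad\alpha(0)=0,\qquad x\,\pa_\theta\tau=\chi-\chi\circ P .
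\end{equation}
The system has torsion. The surface is sheared if and only if $\tau(\cdot,0)$ is nonconstant, which happens if and only if $\alpha'(0)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Omega=\mu\wedge dx$. Then $\mu$ induces an invariant area form on each $S_x$, and \eqref{vol} reads $\mu(X,Y)=x$. Thus $Y=cX$ on $S_0$, and $Xc=0$ because $[X,Y]=0$. If $c$ is constant, then $Y'=(Y-cX)/x$ is smooth, commutes with $X$ and satisfies $\mu(X,Y')=1$. Liouville's lemma gives (a).

Assume that $c$ is not constant. The form $\beta=\iota_X\mu$ is closed and without zeros on each $S_x$. A regular level of $c$ contains a closed orbit, which is not contractible since $X$ has no zero. As $\beta$ vanishes on this orbit, the periods of $\beta$ on $S_0$ form a cyclic group. Integrating $\beta$ therefore gives a fibration $S_0\to\T$ whose fibers are the orbits. A section of this fibration thickens to a global section $\Sigma$ of the flow on $U$, with $P=\mathrm{id}$ on $\{x=0\}$. Choose the angle $\theta$ so that $\beta=\ell(x)\,d\theta$ on each circle $\Sigma\cap S_x$. Since $P$ preserves $\beta$, it has the stated form.

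As $\mu(X,Y)=x$, we have $\ell Y=\chi X+x\,\pa_\theta$ along $\Sigma$, where $\chi$ is smooth and equals $\ell(0)c$ for $x=0$. Differentiating $P(z)=\phi^{\tau(z)}(z)$ shows that $D\phi^{\tau(z)}$ sends $\pa_\theta$ to $\pa_\theta-(\pa_\theta\tau)X$. It preserves $X$ and $\ell Y$, and \eqref{cohom} follows.

If $\alpha\equiv0$, then $\tau$ depends only on $x$ and we are in case (a). Otherwise the system has torsion, since $\alpha(x)$ is the slope of the rotation vector of $S_x$. Finally, the periods on $S_0$ are the values of $\tau(\cdot,0)$. Dividing \eqref{cohom} by $x$ and letting $x\to0$ gives $\pa_\theta\tau(\theta,0)=-\alpha'(0)\ell(0)c'(\theta)$, which proves the last assertion.
\end{proof}

We say that a leaf is of \emph{twist type} if it is a regular torus, an elliptic circle, or a critical surface in case (a). Such a leaf has a neighborhood which is a factor of a twist flow. Apart from the leaf itself, this neighborhood consists of regular tori with rotation vectors $\nu(r)$. So $\nu$ is constant if the system has no torsion.

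\section{Polynomial entropies}

\subsection{Definitions}
Fix a Riemannian metric on $\EE$, with distance $d$, and put
\[
d_T(z,z')=\max_{0\le t\le T}d(\phi^tz,\phi^tz').
\]
Let $G_T(A,\eps)$ be the least number of open $d_T$-balls of radius $\eps$ needed to cover $A\subset\EE$. The \emph{polynomial entropy} is
\[
\hp(\phi_H)=\sup_{\eps>0}\ \limsup_{T\to\infty}\frac{\log G_T(\EE,\eps)}{\log T}.
\]
Consider next the finite coverings of $\EE$ by $\eps$-balls for varying distances $d_{T_i}$, with all $T_i\ge N$. Let $\Delta(\eps,s)$ be the limit as $N\to\infty$ of the infimum of $\sum_iT_i^{-s}$ over these coverings. The \emph{weak polynomial entropy} is
\[
\hw(\phi_H)=\sup_{\eps>0}\ \inf\{s\ge0\mid\Delta(\eps,s)=0\}\le\hp(\phi_H).
\]
We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the system and on $\eps$, but not on $T\ge2$, nor on the point or the level considered.

\subsection{Properties}
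By uniform continuity, a bound on the growth of $G_T$ that holds for every $\eps$ passes to factors. A double cover does not change this growth: by path lifting, the preimage of a small $d_T$-ball is a union of two $d_T$-balls.

For a tangent vector $\xi$, put $|\xi|_T=\max_{0\le t\le T}|D\phi^t\xi|$. The $d_T$-distance between the ends of a path $\gamma$ is at most $\int|\gamma'|_T$. The flow preserves $X$ and $Y$, so
\begin{equation}\label{iso}
d_T(z,\Phi^gz)\lesssim|g|\qquad(z\in\EE,\ g\in\R^2).
\end{equation}

\subsection{Twist flows}
\begin{lem}\label{twist}
A twist flow satisfies $G_T\lesssim T$, and $G_T\lesssim1$ if $\nu$ is constant. If the system has torsion, then $\hw(\phi_H)\ge1$.
\end{lem}

\begin{proof}
We have $|\pa_{\theta_i}|_T\lesssim1$ and $|\pa_r|_T\lesssim1+T\max|\nu'|$, so a rectangular grid gives the upper bounds. Now take a family of regular tori on which $\nu$ is not constant, and let $\eps$ be small. If two of its points lie in one $d_T$-ball of radius $\eps$, their angles stay $\frac14$-close on $[0,T]$. Lifting to $\R^2$ gives $|\nu(r)-\nu(r')|\le1/T$. Since $\nu(I)$ is connected, every covering satisfies $\sum T_i^{-1}\ge\operatorname{diam}\nu(I)>0$. Hence $\Delta(\eps,s)>0$ for $s\le1$.
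\end{proof}

\section{The weak polynomial entropy $\hw$}

\begin{thm}\label{weak}
For a dynamically coherent system, $\hw(\phi_H)=1$ if the system has torsion, and $\hw(\phi_H)=0$ otherwise.
\end{thm}

\begin{proof}
Let $\kappa\in\{0,1\}$ be the announced value. By Lemma \ref{twist}, $\hw\ge\kappa$. For the converse, it is enough to cover $\EE$ by countably many sets $A_j$, each with $G_T(A_j,\eps)\lesssim T^\kappa$. Indeed, for $s>\kappa$ we can then choose $T_j\ge N$ with $G_{T_j}(A_j,\eps)T_j^{-s}\le2^{-j}/N$ and extract a finite subcovering, so that $\Delta(\eps,s)=0$.

The leaves of twist type are covered by countably many factors of twist flows, and Lemma \ref{twist} applies. A critical surface in case (b) occurs only if $\kappa=1$, and it is a factor of the twist flow with $\nu(r)=(1/\tau(r,0),0)$, $r\in[0,1]$. In a polycycle, the critical circles and the components of their complement are $\Phi$-orbits. So a polycycle is a countable union of sets $\Phi([-k,k]^2)z$, and these have $G_T\lesssim1$ by \eqref{iso}.
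\end{proof}

\section{The polynomial entropy $\hp$}

\begin{thm}\label{main}
For a dynamically coherent system,
\[
\hp(\phi_H)\in\{0,1,2\},
\]
and $\hp(\phi_H)=2$ if and only if there is a hyperbolic orbit or a sheared critical surface. In particular, when no critical surface is sheared, $\hp(\phi_H)=2$ if and only if there is a hyperbolic orbit.
\end{thm}

\subsection{Reduction to three estimates}

\begin{prop}\label{lower}
If there is a hyperbolic orbit, then $G_T(\EE,\eps)\gtrsim T^2$ for small $\eps$.
\end{prop}

\begin{prop}\label{upper}
Every polycycle has a neighborhood $U$ such that $G_T(U,\eps)\lesssim T^2$ for all $\eps$.
\end{prop}

\begin{prop}\label{shear}
In case \textup{(b)} of Lemma \ref{surf}, $G_T(U,\eps)\lesssim T\log T$ if the surface is not sheared. If it is sheared, then $T^2\lesssim G_T(U,\eps)\lesssim T^2$ for small $\eps$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
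Cover $\EE$ by finitely many of the neighborhoods of leaves described above. Lemma \ref{twist} and Propositions \ref{upper} and \ref{shear} give $\hp\le2$. If there is a hyperbolic orbit or a sheared surface, Propositions \ref{lower} and \ref{shear} give $\hp=2$.

If there is neither, then there is no polycycle, and the same covering gives $\hp\le1$. If the system has torsion, then $\hp\ge\hw\ge1$. If it has none, every leaf is of twist type with constant $\nu$, and $\hp=0$.
\end{proof}

\subsection{Hyperbolic orbits and polycycles}

\begin{proof}[Proof of Proposition \ref{lower}]
In a box, the duration of the passage starting at $(0,p,\delta)$ is continuous in $p\in\,]0,\delta]$. It vanishes for $p=\delta$ and tends to infinity as $p\to0$, so it takes all positive values. For integers $1\le j,k\le n$, we can thus choose a point $z_{jk}\in\EE$ whose orbit makes a passage exactly during $[n-j,n+k]$.

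Compare $z_{jk}$ and $z_{j'k'}$, using \eqref{box}. If $k<k'$, both orbits are in the box at time $n+k$, the first with $|p|=\delta$ and the second with $|p|\le e^{-v_0}\delta$. If $j<j'$, the same holds for $|q|$ at time $n-j$. So these $n^2$ points are separated for $d_{2n}$ by a distance independent of $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\PP\subset\{f=0\}$ be a polycycle, and let $B$ be the union of disjoint boxes around its critical circles, with common constants in \eqref{box}. For an integer $j_0$, let $U$ be the component of $\{|f|\le e^{-j_0}\}$ containing $\PP$. These compact invariant neighborhoods decrease to $\PP$ as $j_0\to\infty$. We take $j_0$ so large that $j_0\ge4\log(1/\delta)$ and that the compact set $K=U\setminus\operatorname{int}B$ contains no critical point. Define the \emph{depth} of $z\in U$ by
\[
\sigma=-\log|f(z)|\in[j_0,\infty].
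\]

\step{1}{For large $j_0$, an orbit of finite depth $\sigma$ alternates between passages of duration comparable to $\sigma$ and excursions in $K$ of bounded duration. On each passage, $\int(|p|+|q|)\,dt\le2\delta/v_0$.}

During a passage, $|p|$ grows from $e^{-\sigma}/\delta$ to $\delta$. By \eqref{box}, the duration lies between $\sigma/(2v_1)$ and $\sigma/v_0$. The integral bound follows from $v_0|p|\le|\dot p|$ and $v_0|q|\le|\dot q|$.

Let $O$ be a component of the regular part of $\PP$; it is a $\Phi$-orbit. Since $\PP$ is connected, $O$ accumulates on a critical circle $\Cc$, and so contains a point of its box with $pq=0$. This point tends to $\Cc$ in positive or in negative time. So does every point of $O$, because $\Phi$ commutes with the flow and preserves $\Cc$. The open sets $\phi^t(\operatorname{int}B)$ therefore cover $\PP$. Finitely many of them cover $\PP$, hence also $U$ if $j_0$ is large. This bounds the duration of the excursions.

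\step{2}{There is a vector field $W$ near $U$ such that $Wf=f$ and, at depth $\sigma<\infty$,}
\begin{equation}\label{key}
|W|_T\lesssim1+T/\sigma .
\end{equation}

Take $W=\frac12(p\,\pa_p+q\,\pa_q)$ near $B$ and $W=f\nabla f/|\nabla f|^2$ away from $B$, glued by a partition of unity. Then $Wf=f$, and so $[W,X]f=0$. Off the critical circles we can therefore write
\[
[W,X]=aX+bY,
\]
and the functions $a,b$ are bounded on $K$. In $B$, the field $W$ commutes with $\pa_\vp$ and $E$, so $[W,X]=(Wu)\pa_\vp+(Wv)E$. By \eqref{frame}, $\pa_\vp$ and $E$ are combinations of $X$ and $Y$ with bounded coefficients. Hence $|a|+|b|\lesssim|p|+|q|$ in $B$.

The flow preserves $X$ and $Y$, so $\frac{d}{dt}(\phi^t)^*W=-(a\circ\phi^t)X-(b\circ\phi^t)Y$. Integrating, we get
\[
D\phi^t\,W(z)=W+\Big(\int_0^ta(\phi^sz)\,ds\Big)X+\Big(\int_0^tb(\phi^sz)\,ds\Big)Y,
\]
with the three fields on the right taken at $\phi^tz$. By Step 1, each passage and each excursion contributes a bounded amount to the integrals, and $[0,T]$ meets $\lesssim1+T/\sigma$ of them. This proves \eqref{key}.

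\step{3}{The points of a given depth $\sigma<\infty$ are covered by $\lesssim\sigma$ balls of $d_T$-radius $\eps$.}

Since $X$ and $Y$ are independent on $K$, we can cover $K$ by finitely many sets $\Phi([-1,1]^2)\gamma$, where $\gamma$ is an arc on which $f$ is injective. Each arc has at most two points $w$ with $|f(w)|=e^{-\sigma}$. By Step 1, a point of depth $\sigma$ reaches $K$ in time $\lesssim\sigma$. So the points of depth $\sigma$ lie in a bounded number of sets $\Phi([-C\sigma,C\sigma]\times[-1,1])w$. Cut the rectangle into small squares and apply \eqref{iso}.

\step{4}{Summation.}

The flow of $-W$ maps $U$ into itself and increases the depth at unit speed. Let $j\ge j_0$ be an integer. By \eqref{key}, we can choose $\lesssim1+T/j$ depths in $[j,j+1]$ so that every point with depth in this interval is $\eps$-close, for $d_T$, to a point with one of the chosen depths. By Step 3, the points of depth at most $n$ are then covered by
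\[
\lesssim\ \sum_{j\le n}j\,(1+T/j)\ \lesssim\ n^2+nT
\]
balls of radius $2\eps$.

It remains to discard the deeper points. The differential and the Hessian of $f$ never vanish together. By Taylor's formula and compactness, the oscillation of $f$ on any ball of small radius $\rho$ is therefore $\gtrsim\rho^2$. So a point of depth greater than $n$, including a point of $\PP$, is at distance $\lesssim e^{-n/2}$ from a point of $U$ of depth $n$. By Gronwall's lemma, $d_T\le e^{\Lambda T}d$ for some $\Lambda>0$. With $n=\lceil3\Lambda T\rceil$ and $T$ large, these two points are $\eps$-close for $d_T$. Hence $G_T(U,3\eps)\lesssim T^2$.
\end{proof}

\subsection{Critical surfaces}
This last part is needed only for surfaces in case (b), which do not occur in an action-angle domain unless Liouville's lemma already applies to them.

\begin{proof}[Proof of Proposition \ref{shear}]
Let $\tau_n=\sum_{k<n}\tau\circ P^k$ be the $n$th return time, and let $\bar\tau=\max\tau$.

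\parag{1}{Upper bounds.} Every point of $U$ is $\phi^sz$ with $z\in\Sigma$ and $0\le s\le\bar\tau$, so it suffices to bound $G_T(\Sigma,\eps)$. Differentiate $\phi^t(z)=\phi^{t-\tau_n(z)}(P^nz)$, where $\tau_n(z)\le t<\tau_{n+1}(z)$. For $\xi$ tangent to $\Sigma$, this gives
\[
|\xi|_T\lesssim\max_{n\le T/\min\tau}\big(|DP^n\xi|+|d\tau_n(\xi)|\big).
\]
Let $m$ run through the powers of $2$ in $[1,T]$. Cut $\Sigma$ into the strips $\frac1{2m}\le|x|\le\frac1m$, replacing the last one by $|x|\le\frac1m$. On the strip of index $m$ we have $|\pa_\theta\tau_n|\lesssim m$ for $n\le T/\min\tau$. This is clear on the last strip, where $m>T/2$. On the others it follows from $x\,\pa_\theta\tau_n=\chi-\chi\circ P^n$, a consequence of \eqref{cohom}. Moreover,
\[
\pa_x\tau_n=\sum_{k<n}(\pa_x\tau)\circ P^k+\alpha'\sum_{k<n}k\,(\pa_\theta\tau)\circ P^k,
\]
and the last sum equals $\sum_{j=1}^n(\pa_\theta\tau_n-\pa_\theta\tau_j)$. If $A_m$ is the maximum of $|\alpha'|$ on the strip, we obtain
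\[
|\pa_\theta|_T\lesssim m,\qquad|\pa_x|_T\lesssim T(1+mA_m).
\]
The strip has width $\lesssim1/m$, so a grid covers it by $\lesssim T(1+mA_m)$ balls. The sum over $m$ is $\lesssim T^2$. If $\alpha'(0)=0$, then $mA_m\lesssim1$ and the sum is $\lesssim T\log T$.

\parag{2}{Lower bound.} Let the surface be sheared. By Lemma \ref{surf}, there are $\lambda>0$ and a rectangle $R$, centered at some $(\theta_0,0)$, on which $\pa_\theta\tau\ge\lambda$ and $|\alpha'|\ge\lambda$. For a small fixed $\rho$ and every $n$, the rectangle
\[
R_n=\{|\theta-\theta_0|\le\rho,\ |x|\le\rho/n\}
\]
stays in $R$ during $4n$ iterations of $P$. Put $T=4n\bar\tau$, and let $z=(\theta,x)$ and $z'=(\theta',x')$ be points of $R_n$ in one $d_T$-ball of radius $\eps$.

The formula $\phi^sw\mapsto s/\tau(w)$, for $w\in\Sigma$ and $0\le s\le\tau(w)$, defines a continuous map $U\to\T$. Its lifts along the two orbits, starting from $0$, are increasing and take the value $k$ at the $k$th return. For small $\eps$, they differ by less than $\frac14$ on $[0,T]$. Hence
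\begin{equation}\label{returns}
|\tau_k(z')-\tau_k(z)|\le\bar\tau\qquad(0\le k\le4n).
\end{equation}
Let $y_k=\theta'-\theta+k(\alpha(x')-\alpha(x))$ be the difference of the angles after $k$ returns, and let $D=\max_{0\le k\le4n}|y_k|$. Then
\[
|\theta'-\theta|\le D,\qquad|x'-x|\le D/(2\lambda n).
\]
Since $y_k$ is affine in $k$, it has constant sign and modulus at least $D/2$ either for $0\le k<n$ or for $3n\le k<4n$. Summing $\tau(P^kz')-\tau(P^kz)$ over that range and using \eqref{returns}, we get
\[
2\bar\tau\ \ge\ n\big(\lambda D/2-C|x'-x|\big)\ \ge\ (\lambda n/2-C')\,D .
\]
So $D\lesssim1/n$ for large $n$, and each ball meets $R_n$ in a set of area $\lesssim n^{-1}\cdot n^{-2}$. As $R_n$ has area $4\rho^2/n$, at least a constant times $n^2$ balls are needed.
\end{proof}

\begin{rem}
The two scales can be seen directly in Example \ref{ex}. With $\Sigma=\{\theta_1=0\}$, $\theta=\theta_2$ and $x=r_2/r_1$, one has $\alpha(x)=x$ and
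\[
\tau_n(\theta,x)=\sqrt{1+x^2}\int_0^ng(\theta+sx)\,ds=n\,g(\theta)+\tfrac12n^2x\,g'(\theta)+\cdots .
\]
In the strip $|x|\le\rho/n$, the first $n$ return times determine $\theta$ up to $O(1/n)$ and $x$ up to $O(1/n^2)$, wherever $g'\ne0$.
\end{rem}

\end{document}
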